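\documentclass[amsmath,amssymb,onecolumn]{revtex4}

\begin{document}

\title{Exact Bounds on Nonlinear Transport in a Two Dimensional Holographic Superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The current of a driven two dimensional holographic superconductor is studied analytically in the probe limit, with no expansion in the electric field or in the condensate. For any waveform, the time average of $|\mathbf J-\mathbf E|^2$ is at most the square of the charge density $\rho$, up to an explicit correction inversely proportional to the averaging time. This confines the nonlinear conductivity to a disk around one, in the chaotic regime as well as the periodic one. For scalar masses $m^2\ge-1.999$ the averaging time can be infinite, and $|\sigma-1|\le\sqrt2\,\rho/E$. For $m^2=-2$ it can be as long as $150/\pi T$, and the correction is then $1.2\%$. Driven states at zero temperature attain the bound. We also prove, for all $m^2\ge-2$ and at every frequency and nonzero temperature, that a strong enough oscillating field destroys the condensate exponentially fast and leaves a conductivity of exactly one. In thermal units the critical field is at most $C(\omega)(1+\rho)^{3/2}$.
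\end{abstract}

\maketitle

\textit{Introduction}.---The response of a conductor to a weak field $E\cos(\omega t)$ is constrained by exact statements, such as sum rules and dispersion relations, which hold even when the conductivity cannot be computed. Few such constraints survive once the field is strong enough to change the state of the system. Near a quantum critical point one can appeal to scaling~\cite{Phillips,Green}. In a strongly driven ordered phase the current may contain many harmonics or fail to be periodic, and it is not evident that anything limits its size.

The AdS/CFT correspondence~\cite{AdS} turns this question into one about classical fields outside a black hole. Without a condensate, holographic models in two spatial dimensions have a conductivity that depends on neither frequency nor field strength~\cite{Herzog,Karch,Sonner,Horowitz}. In the holographic superconductor~\cite{Gubser,HHH} the gauge field is coupled to a charged scalar, and the driven system obeys nonlinear partial differential equations.

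Previous work on these equations has been mostly numerical. Li, Tian and Zhang~\cite{Li} found that an oscillating field suppresses the condensate, and located a transition to the normal state in a high frequency approximation. Zeng, Tian, Fan and Chen~\cite{Zeng} computed the nonlinear conductivity. They observed $\sigma$ to vary as $E^2$ at weak field, chaotic dynamics at intermediate field and low temperature, and $\sigma=1$ above a critical field $E_c$. Later studies treated constant fields~\cite{ZengDC}, rotating fields~\cite{Ishii} and critical exponents~\cite{ZengZhang}. The analytic work of Natsuume and Okamura~\cite{Natsuume} concerns an infinitesimal condensate at low or high frequency. To our knowledge, no general constraint on $\sigma$ is known at intermediate field, and it has not been proved that a strong field destroys a finite condensate. The closest result of the latter kind is due to Almog and Helffer~\cite{Almog}, for a steady current in time dependent Ginzburg-Landau theory.

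Here we obtain both results from a balance law for the bulk radial momentum, in which the applied field does not appear. It bounds the deviation of the current from its normal value by the charge density, whatever the drive. Combined with the energy balance, it shows that a strong oscillating field drives the full nonlinear system to the normal state. The first result covers the intermediate-field regime of Ref.~\cite{Zeng}, chaos included. The second establishes the large-field regime at every nonzero temperature and bounds the growth of $E_c$ on cooling.

\textit{Model: Current dynamics and radial momentum balance.}---We take the probe action and background
\begin{equation}
S=-\int d^4x\sqrt{-g}\Big(\tfrac14F_{\mu\nu}F^{\mu\nu}+|\nabla\Psi-iA\Psi|^2+m^2|\Psi|^2\Big),\qquad
ds^2=\frac{-f\,dt^2-2\,dt\,dz+dx^2+dy^2}{z^2},
\end{equation}
with $f=1-z^3$. The units are $4\pi T/3=1$, so low temperature means large $\rho$. We write $m^2=-2+\nu$ with $\nu\ge0$; the model of Ref.~\cite{Zeng} is $\nu=0$. The fields depend on $t$ and $z$ only, and $A_z=0$. Let $\Phi=\Psi/z$, $\mathbf A=(A_x,A_y)$, $D_t=\partial_t-iA_t$ and $W=z+\nu/z^2$, and let $\mathcal E=-A_t'$ be the radial electric field. A prime denotes $\partial_z$ and a dot $\partial_t$. The equations of motion are
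\begin{align}
&2D_t\Phi'+i\mathcal E\Phi-(f\Phi')'+(W+\mathbf A^2)\Phi=0,\label{scalar}\\
&2\dot{\mathbf A}'-(f\mathbf A')'+2|\Phi|^2\mathbf A=0,\label{maxwell}\\
&\mathcal E'=2\,\mathrm{Im}(\Phi^*\Phi'),\qquad
\dot{\mathcal E}=f\mathcal E'-2\,\mathrm{Im}(\Phi^*D_t\Phi).\label{gauss}
\end{align}
By a solution we mean one defined for all $t\ge0$, smooth on $0<z\le1$, and with the standard source-free expansion at $z=0$, which can be differentiated term by term. In particular $\Phi=O(z^{\Delta-1})$, where $\Delta=\frac32+\sqrt{\frac14+\nu}\ge2$. The holographic dictionary~\cite{Li,Zeng} reads
\begin{equation}
\mathbf A(t,0)=\mathbf a(t),\qquad \mathbf E=\dot{\mathbf a},\qquad
\mathbf J=\mathbf E-\mathbf A'(t,0),\qquad \rho=\mathcal E(t,0),
\end{equation}
and for $\nu=0$ the condensate is $\langle O\rangle=\Phi'(t,0)$. By Eq.~(\ref{gauss}) $\rho$ is constant, and we take $\rho\ge0$. The normal state is $\Phi=0$, $\mathbf A=\mathbf a(t)$, $\mathcal E=\rho$, and it has $\mathbf J=\mathbf E$.

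An integral without limits or measure will mean $\int_0^1dz$, and $\|\Phi\|^2=\int|\Phi|^2$. Define
\begin{equation}
K=|\Phi'|^2+\tfrac12\mathbf A'^2,\qquad V=\mathbf A^2|\Phi|^2,\qquad
g=\tfrac12(\mathcal E^2-\rho^2),\qquad P=\int K .
\end{equation}
The quantity $P$ measures the distance from the normal state, since the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
|\Phi|^2\le zP,\qquad |\mathbf A-\mathbf a|^2\le 2zP,\qquad |\mathcal E-\rho|\le2\|\Phi\|\sqrt P .
\end{equation}
The boundary value of $K$ is the observable we wish to bound,
\begin{equation}
Q(t)\equiv2K(t,0)=\begin{cases}|\mathbf J-\mathbf E|^2+2|\langle O\rangle|^2,&\nu=0,\\
|\mathbf J-\mathbf E|^2,&\nu>0.\end{cases}
\end{equation}

We use $\partial_z$ as a multiplier. Weighted radial multipliers go back to Morawetz~\cite{Morawetz}, and their positivity at a horizon is the red-shift estimate of Dafermos and Rodnianski~\cite{DR}; see Ref.~\cite{Warnick} for AdS. Multiply Eq.~(\ref{scalar}) by $2\Phi'^*$, take the real part and use the Gauss law:
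\begin{equation}
2\partial_t|\Phi'|^2-(f|\Phi'|^2)'+3z^2|\Phi'|^2+g'+(W+\mathbf A^2)(|\Phi|^2)'=0 .
\end{equation}
Multiplying Eq.~(\ref{maxwell}) by $\mathbf A'$ gives the same first three terms with $\frac12\mathbf A'^2$ in place of $|\Phi'|^2$, plus $|\Phi|^2(\mathbf A^2)'$. In the sum the interaction is a total derivative,
\begin{equation}\label{local}
2\dot K+\big(V+g+W|\Phi|^2-fK\big)'+3z^2K-W'|\Phi|^2=0 .
\end{equation}
Integration against a weight $w(z)$ gives, with $B=(V+g+W|\Phi|^2)_{z=1}$,
\begin{equation}\label{weighted}
2\frac{d}{dt}\int wK+\tfrac12w(0)Q+w(1)B
+\int\Big[(fw'+3z^2w)K-w'(V+g)-(wW)'|\Phi|^2\Big]=0 .
\end{equation}
For $w=1$ this is the sum rule
\begin{equation}\label{sumrule}
4\dot P+Q+2h[\Phi]+\int\Big(3z^2\mathbf A'^2+\frac{4\nu|\Phi|^2}{z^3}\Big)
+\big(2V+2\nu|\Phi|^2+\mathcal E^2\big)_{z=1}=\rho^2,
\end{equation}
where
\begin{equation}
h[\Phi]=\int\big(3z^2|\Phi'|^2-|\Phi|^2\big)+|\Phi(1)|^2 .
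\end{equation}
Unlike the energy balance, Eq.~(\ref{sumrule}) contains no work term. For $w=z$, with $M=\int zK$, we obtain the virial relation
\begin{equation}\label{virial}
\int(V+g)=P+2\dot M+r,\qquad r=B+\int\Big[2z^3K+\Big(\frac{\nu}{z^2}-2z\Big)|\Phi|^2\Big].
\end{equation}

The initial state of Ref.~\cite{Zeng} is an equilibrium one, that is, static with $\mathbf A=0$ and $A_t(1)=0$. Every such state satisfies
\begin{equation}\label{P0}
P\le\tfrac35\rho^2 .
\end{equation}
Indeed, Eq.~(\ref{gauss}) gives $fA_t''=2|\Phi|^2A_t$. Hence $A_tA_t'$ is nondecreasing, and it vanishes at $z=1$, so $(\mathcal E^2)'=4|\Phi|^2A_tA_t'/f\le0$. Thus $-\rho^2/2\le g\le0$, and Eq.~(\ref{virial}) gives $P+\int[2z^3|\Phi'|^2+z^2(|\Phi|^2)']\le\rho^2/2$. The integrand is at least $-z|\Phi|^2/2\ge-z^2P/2$, so $5P/6\le\rho^2/2$.

\textit{Bound on the nonlinear conductivity.}---Apart from $\dot P$, the only term in Eq.~(\ref{sumrule}) that can be negative is $h$. It obeys two inequalities of Hardy type,
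\begin{equation}\label{hardy}
h[\Phi]\ge-\frac1{100}\int|\Phi'|^2,\qquad
h[\Phi]\ge-\frac{9}{8000}\int\frac{|\Phi|^2}{z^3}.
\end{equation}
We derive them by the usual completion of a square. For real $\beta(z)$, expanding $3z^2|\Phi'+\beta\Phi/(3z^2)|^2\ge0$ gives
\begin{equation}\label{square}
3z^2|\Phi'|^2\ge\Big(\beta'-\frac{\beta^2}{3z^2}\Big)|\Phi|^2-\big(\beta|\Phi|^2\big)' .
\end{equation}
Let $z_1=1/20$, and on $[z_1,1]$ choose
\begin{equation}
\beta=z\Big(\frac32-\frac{\sqrt3}{2}\cot\vartheta\Big),\qquad
\vartheta=\frac\pi3+\frac{\ln z}{\sqrt{12}} .
\end{equation}
Then $\beta'-\beta^2/(3z^2)=1$ and $\beta(1)=1$. Since $0.18<\vartheta\le\pi/3$ and $\cot\vartheta<1/\vartheta$, we have $\beta(z_1)>-7z_1/2$. Integrating Eq.~(\ref{square}) over $[z_1,1]$ therefore gives
\begin{equation}
h[\Phi]\ge\int_0^{z_1}\big(3z^2|\Phi'|^2-|\Phi|^2\big)dz-\tfrac72z_1|\Phi(z_1)|^2 .
\end{equation}
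For $z\le z_1$ we have $|\Phi|^2\le z\int|\Phi'|^2$, so the right side is at least $-4z_1^2\int|\Phi'|^2$. This is the first inequality. Alternatively, use Eq.~(\ref{square}) on $[0,z_1]$ with $\beta=-7z/2$. The terms at $z_1$ cancel and $h\ge-\frac{103}{12}\int_0^{z_1}|\Phi|^2dz\ge-9z_1^3\int|\Phi|^2/z^3$, which is the second.

Inserting Eq.~(\ref{hardy}) into the sum rule, we find for every drive $\mathbf a(t)$
\begin{align}
4\dot P+Q&\le\rho^2+P/50 &&(\nu\ge0),\label{diff0}\\
4\dot P+Q+\nu\|\Phi\|^2&\le\rho^2 &&(\nu\ge10^{-3}).\label{diff1}
\end{align}
For $\nu=0$, Eq.~(\ref{diff0}) also shows that smooth initial data always produce a solution in our sense. In the gauge $A_t(t,0)=0$, Eqs.~(\ref{scalar}) and (\ref{maxwell}) are transport equations for $(\Phi',\mathbf A')$ with no incoming characteristic at either end. Their other coefficients are $z$-integrals of the unknowns, so the nonlinearity is locally Lipschitz in $L^2$ and, after differentiation, linear in the highest derivative. The local solution thus continues smoothly as long as $P$ is finite. For $\nu>0$ we take existence for granted.

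Define the average over a time $\tau$ by $\overline X=\tau^{-1}\int_0^\infty e^{-t/\tau}X\,dt$. Let $\tau\le200$, which is $150/\pi T$ in physical units, or let $\tau$ be arbitrary if $\nu\ge10^{-3}$. In either case $\frac{d}{dt}(4Pe^{-t/\tau})\le(\rho^2-Q)e^{-t/\tau}$. Since $P\ge0$, integration gives our first main result: \emph{for any initial state and any amplitude, waveform and polarization of the field,}
\begin{equation}\label{main1}
\overline Q\le\rho^2+\frac{4P(0)}{\tau}.
\end{equation}
For an equilibrium initial state the right side is at most $(1+\frac{12}{5\tau})\rho^2$, by Eq.~(\ref{P0}). In the model of Ref.~\cite{Zeng}, with $\tau=200$, this reads
\begin{equation}\label{main1b}
\overline{|\mathbf J-\mathbf E|^2}+2\,\overline{|\langle O\rangle|^2}\le1.012\,\rho^2
\end{equation}
at every nonzero temperature. If the average starts at a later time $t_0$, to discard a transient, the bounds are multiplied by $e^{t_0/\tau}$, because $Q\ge0$. For $\nu\ge10^{-3}$, Eq.~(\ref{diff1}) also gives $\limsup_{t\to\infty}t^{-1}\int_0^t|\mathbf J-\mathbf E|^2dt'\le\rho^2$ for any initial state.

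Now let the field be $E\cos(\omega t)$ along $x$. Following Ref.~\cite{Zeng}, we define $\sigma$ by fitting the current,
\begin{equation}
J(t)=\mathrm{Re}\big(\sigma Ee^{i\omega t}\big)+J_{\rm res}(t),
\end{equation}
with $\sigma$ chosen to minimize $\overline{J_{\rm res}^2}$. The residual contains all higher harmonics and any chaotic component, and it is orthogonal to $\cos\omega t$ and $\sin\omega t$. Since $|\overline{e^{2i\omega t}}|\le1/(2\omega\tau)$, Eq.~(\ref{main1}) implies, for an equilibrium initial state,
\begin{equation}\label{disk}
\frac12\Big(1-\frac1{2\omega\tau}\Big)|\sigma-1|^2E^2+\overline{J_{\rm res}^2}\le\Big(1+\frac{12}{5\tau}\Big)\rho^2 .
\end{equation}
In particular,
\begin{equation}\label{disk2}
|\sigma-1|\le\frac{1.43\,\rho}{E}\quad(m^2=-2,\ \tau=200,\ \omega\ge0.1\pi),\qquad
|\sigma-1|\le\frac{\sqrt2\,\rho}{E}\quad(m^2\ge-1.999,\ \tau\to\infty).
\end{equation}
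The range $\omega\ge0.1\pi$ includes all frequencies used in Ref.~\cite{Zeng}. However irregular $\sigma(E)$ is, it lies in a disk that shrinks to $\sigma=1$ as $1/E$. The total power in harmonics and noise is bounded independently of $E$.

The bound is attained at zero temperature. For $\nu=0$ and $T=0$ we have $f=1$ and $W=0$ on $0<z<\infty$, and the last two terms of Eq.~(\ref{local}) are absent. Then $4\dot P+Q\le\rho^2$ for fields with $K\to0$ at infinity, with no restriction on $\tau$. For a rotating field, the ansatz of Ref.~\cite{Ishii} takes the form $A_t=\phi(z)$, $\Phi=R(z)e^{-i\int\phi\,dz}$, $A_x+iA_y=X(z)e^{-i\omega(t+z)}$. With real $R,\phi,X$ the equations become
\begin{equation}
R''=(X^2-\phi^2)R,\qquad \phi''=2R^2\phi,\qquad X''=(2R^2-\omega^2)X .
\end{equation}
For $\omega^2<2$, iteration of the corresponding Volterra equations at large $z$ gives a solution with $R\to1$, $\phi\simeq e^{-\sqrt2z}$ and $X\simeq ve^{-\sqrt{2-\omega^2}\,z}$, depending continuously on $v$ and $\omega$. At $\omega=0$ we have $X=v\phi$ and $R''=-(1-v^2)\phi^2R$. Fix $|v|<1$ and continue to smaller $z$. While $R$ is positive it is concave, increasing and less than one, so $\phi$ cannot blow up, and $R$ reaches a simple zero. This zero persists for small $\omega\neq0$, and we translate it to $z=0$. These states have finite energy, although $\Psi=z\Phi$ is unbounded at large $z$.

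By Eq.~(\ref{local}), $K-V-\mathcal E^2/2$ is independent of $z$ in these states, and it vanishes at infinity. Therefore
\begin{equation}\label{sat}
|\mathbf J-\mathbf E|^2+2|\langle O\rangle|^2=\rho^2
\end{equation}
exactly. As $\omega\to0$ the ratio $|\mathbf J-\mathbf E|/\rho$ tends to $|v|$, which is any number in $[0,1)$. So at $T=0$ neither coefficient in $Q$ can be increased. The undriven case $v=0$ checks the normalization. It gives $\sqrt2\,|\langle O\rangle|=\rho$, in agreement with the numerical values $(\sqrt2\langle O\rangle)^{1/2}\approx8.4\,T_c$ and $T_c\approx0.118\sqrt\rho$ of Ref.~\cite{HHH}.

\textit{Large-field regime and decay to the normal state.}---We return to $T>0$ and take $A_y=0$, $A_x=A$ and $a=(E/\omega)\sin\omega t$. Our second main result is the following. \emph{For each $\omega>0$ there are constants $C_0,\gamma>0$, depending only on $\omega$, such that for all $\nu\ge0$ and $\rho\ge0$ the condition}
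\begin{equation}\label{threshold}
E\ge C_0\big[(1+\rho)^{3/2}+\sqrt{P(0)}\,\big]
\end{equation}
\emph{implies}
\begin{equation}\label{main2}
P(t)+\int_t^\infty Q\,dt'\le C_0P(0)\,e^{-\gamma t}.
\end{equation}
By Eq.~(\ref{CS}) the bulk fields then converge uniformly to the normal state. The current $J-E\cos\omega t$ decays in mean square, as does $\langle O\rangle$ for $\nu=0$, so the late-time conductivity is exactly one and there are no harmonics. Let $E_c$ be the least field above which an equilibrium initial state always decays to the normal state. Equation~(\ref{P0}) gives
\begin{equation}\label{Ec}
E_c\le2C_0(\omega)\,(1+\rho)^{3/2}.
\end{equation}

To prove Eq.~(\ref{main2}), write the sum rule as a competition between a gain and a loss,
\begin{equation}\label{GL}
2\dot P=G-L,\qquad G=\|\Phi\|^2-g_0,\qquad
L=\tfrac12Q+\int\Big(3z^2K+\frac{2\nu|\Phi|^2}{z^3}\Big)+B-g_0,
\end{equation}
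where $g_0(t)=\min_zg\le0$. Both $G$ and $L$ are nonnegative, since $B\ge g_0$. From $g\ge-\rho|\mathcal E-\rho|$ and Eq.~(\ref{CS}),
\begin{equation}\label{Gbound}
G\le\|\Phi\|^2+\min\big(\rho^2/2,\ 2\rho\|\Phi\|\sqrt P\big).
\end{equation}

We also need the energy $H=\int(fK+W|\Phi|^2+V+g)$. Multiply Eq.~(\ref{scalar}) by $2(D_t\Phi)^*$, take the real part, and use $(D_t\Phi)'=D_t\Phi'+i\mathcal E\Phi$ and Eq.~(\ref{gauss}):
\begin{equation}
\partial_t\big(f|\Phi'|^2+g\big)+(W+A^2)\partial_t|\Phi|^2
+2\big[|D_t\Phi|^2-f\,\mathrm{Re}(\Phi'^*D_t\Phi)\big]'=0 .
\end{equation}
Adding Eq.~(\ref{maxwell}) multiplied by $\dot A-\dot a$ and integrating, we obtain a form of the energy balance of Ref.~\cite{Natsuume},
\begin{equation}\label{energy}
\dot H=2\dot a\int A|\Phi|^2-\big[(\dot A-\dot a)^2+2|D_t\Phi|^2\big]_{z=1}.
\end{equation}
The virial relation (\ref{virial}) gives
\begin{equation}\label{HP}
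H=2P+2\dot M+\tilde r,\qquad
\tilde r=B+\int\Big[z^3K+\Big(\frac{2\nu}{z^2}-z\Big)|\Phi|^2\Big],
\end{equation}
and a term by term comparison with Eq.~(\ref{GL}) shows that
\begin{equation}\label{rem}
-2G\le r\le L,\qquad -G\le\tilde r\le L .
\end{equation}

Consider one half period, $n\pi\le\omega t\le(n+1)\pi$. Let $P_n$ and $P_{n+1}$ be the values of $P$ at its ends and $P_*$ the maximum. Let $\mathcal G$ and $\mathcal L$ be the time integrals of $G$ and $L$ over it. Below, $C$ denotes constants that depend only on $\omega$. Assume for the moment that
\begin{equation}\label{small}
P_*\le\delta^2E^2,\qquad(1+\rho)^{3/2}\le\delta E,
\end{equation}
where $\delta<1$ will be chosen small, depending only on $\omega$. We show in turn that the gain is small, that the loss is not, and that the argument can be iterated.

(1) \emph{The gain.} Put $\Lambda=\sqrt{8P_*}+E^{1/3}$. The times with $|a|\le\Lambda$ have total length at most $\pi\Lambda/E$, and by Eq.~(\ref{Gbound}) we always have $G\le P_*+\min(\rho^2/2,2\rho P_*)$. The minimum is at most $2\rho P_*$, and also at most the geometric mean $\sqrt{\rho^3P_*}$. These times therefore contribute to $\mathcal G$ at most
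\begin{equation}
\frac\pi E\Big[\sqrt8\,\big(\sqrt{P_*}+\rho^{3/2}\big)+(1+2\rho)E^{1/3}\Big]P_*\le C\delta^{2/3}P_* .
\end{equation}
At the other times $|A|\ge|a|/2$ for all $z$, by Eq.~(\ref{CS}). With $U=\int V$ this gives $\|\Phi\|\le2\sqrt U/|a|$, and so $G\le2(1+2\rho)\sqrt{P_*U}/|a|$. Over these times $\int dt/a^2\le2/(E\Lambda)\le2E^{-4/3}$. Equations~(\ref{virial}) and (\ref{rem}) give $U\le P+2\dot M+L+G$. Since $0\le M\le P_*$ and $\mathcal L\le\mathcal G+2P_*$, it follows that $\int U\,dt\le C(P_*+\mathcal G)$ over the half period. By the Cauchy-Schwarz inequality the other times contribute at most $C(1+\rho)E^{-2/3}(P_*+\mathcal G)$, and $(1+\rho)E^{-2/3}\le\delta^{2/3}$. For small $\delta$ we conclude that
\begin{equation}\label{gain}
\mathcal G\le C\delta^{2/3}P_* .
\end{equation}

(2) \emph{The loss.} While $|a|$ decreases, the source extracts energy. By Eq.~(\ref{HP}) the energy is tied to $P$, which can decrease only through $L$. To make this quantitative, restrict to the window $2\pi/3\le\omega t-n\pi\le5\pi/6$, where $|a|\ge E/(2\omega)$ and $\dot a/a\le-\omega/2$. For small $\delta$, Eqs.~(\ref{CS}) and (\ref{small}) give $1/2\le A/a\le3/2$ there. Then $2\dot aA\le-\frac23\omega A^2$, and Eq.~(\ref{energy}) gives
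\begin{equation}
\dot H\le-\tfrac23\,\omega\,U .
\end{equation}
In the window we also have $\|\Phi\|\le4\omega\sqrt U/E$, so for small $\delta$
\begin{equation}
g\le2\rho\|\Phi\|\sqrt P+2\|\Phi\|^2P\le8\omega\delta\sqrt{PU}+32\omega^2\delta^2U\le U+\tfrac12P .
\end{equation}
Inserting these two inequalities into Eq.~(\ref{virial}), and using $r\ge-2G$, we get
\begin{equation}
P\le4U-4\dot M+4G\le-\frac6\omega\dot H-4\dot M+4G .
\end{equation}
Multiply by a smooth function $\chi(t)\ge0$ of unit integral, supported in the window and of the same shape for every $n$. Integrating by parts and using Eqs.~(\ref{HP}) and (\ref{GL}),
\begin{equation}
\int\chi P\,dt\le\int\Big\{\frac6\omega\big[\chi(L-G)-2\ddot\chi M+\dot\chi\,\tilde r\big]+4\dot\chi M+4\chi G\Big\}dt
\le C\big(\sqrt{P_*\mathcal L}+\mathcal L+\mathcal G\big).
\end{equation}
In the last step we used Eq.~(\ref{rem}) and $M^2\le P\int z^2K\le PL/3$. By Eq.~(\ref{GL}), $P\ge P_*-(\mathcal L+\mathcal G)/2$ throughout the half period. Absorbing the square root, we find
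\begin{equation}\label{loss}
P_*\le C_1(\mathcal L+\mathcal G),
\end{equation}
where $C_1\ge1$ depends only on $\omega$, and not on $\delta$.

(3) \emph{Iteration.} Fix $\delta$ so small that the preceding steps apply and Eq.~(\ref{gain}) gives $\mathcal G\le P_*/(4C_1)$. Then $2(P_{n+1}-P_n)=\mathcal G-\mathcal L\le2\mathcal G-P_*/C_1\le-P_*/(2C_1)$, and so
\begin{equation}\label{contract}
P_{n+1}\le\Big(1-\frac1{4C_1}\Big)P_n .
\end{equation}
It remains to justify Eq.~(\ref{small}). Equations~(\ref{GL}) and (\ref{Gbound}) give $2\dot P\le P+\rho^2/2$, and hence $P_*\le e^{\pi/(2\omega)}(P_n+\rho^2/2)$. For large $C_0$, Eq.~(\ref{threshold}) therefore implies Eq.~(\ref{small}) whenever $P_n\le P(0)$. By induction, Eq.~(\ref{contract}) holds for all $n$. Finally, $P_*\le P_n+\mathcal G/2$ gives $P_*\le2P_n$, and over the half period $\int Q\,dt\le2\mathcal L\le4P_n+2\mathcal G\le5P_n$. Summing the geometric series, and enlarging $C_0$ if necessary, proves Eq.~(\ref{main2}).

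For slightly heavier scalars the condition on the initial state can be dropped. \emph{If $m^2\ge-1.999$ and $E\ge C_0'(\omega)(1+\rho)^{5/3}$, every solution decays exponentially to the normal state.} At such fields no superconducting steady state, periodic or chaotic, can coexist with the normal one.

To see this, choose a half period with $P_{n+1}>P_n-1$, which exists because $P\ge0$. On it Eq.~(\ref{diff1}) gives $\int\|\Phi\|^2dt\le C(1+\rho)^2$. Equations~(\ref{Gbound}) and (\ref{GL}) then give $\mathcal G+\mathcal L\le C(1+\rho)^2$. Let $\ell=E^{-2/5}\le1/2$ and take $w=\min(z,\ell)$ in Eq.~(\ref{weighted}). Since $(wW)'\le1$, $-\ell B\le-g_0$ and $\int_\ell^1K\,dz\le L/(3\ell^2)$,
\begin{equation}\label{cut}
P\le-2\frac d{dt}\int wK+\int_0^\ell(V+g)\,dz+G+\frac{L}{3\ell^2}.
\end{equation}
Put $Y=\int_0^\ell|\Phi|^2dz$, so that $Y\le\ell^3L/(2\nu)$. For $z\le\ell$ we have $A^2\le2a^2+4\ell P$ and $g\le\rho^2/2+(\mathcal E-\rho)^2\le\rho^2/2+4PY$. Hence $\int_0^\ell(V+g)\,dz\le C(E^2\ell^3+\ell^4P_*)L+\rho^2$. We integrate Eq.~(\ref{cut}) over the half period, using $0\le\int wK\le\ell P_*$ and $P\ge P_*-C(1+\rho)^2$, and find
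\begin{equation}
P_*\le CE^{-2/5}P_*+C(1+\rho)^2\big(E^{4/5}+E^{-8/5}P_*\big).
\end{equation}
By assumption $(1+\rho)^2\le(E/C_0')^{6/5}$. For large $C_0'$ the terms in $P_*$ on the right can be absorbed, leaving $P_*\le C(C_0')^{-6/5}E^2$. Thus Eq.~(\ref{threshold}) holds with $P_n$ in place of $P(0)$, and the iteration (3) applies from this half period onward.

\textit{Discussion.}---The charge density limits how far a driven holographic superconductor can depart from Ohm's law. The excess current $\mathbf J-\mathbf E$ behaves, in mean square, as if it were carried by a charge $\rho$ moving no faster than light. For $m^2=-2$ the current and the condensate share the same bound, and in the zero temperature states of Eq.~(\ref{sat}) whatever one gains the other loses. Since no periodicity was assumed, Eq.~(\ref{main1}) applies equally to pulses and to the constant field of Ref.~\cite{ZengDC}. It involves only boundary data when the initial state is in equilibrium, so it can also serve as a test of numerical evolutions in the chaotic regime.

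Some questions remain open. For $m^2=-2$ the form $h$ does take negative values, because $\vartheta$ reaches zero at $z\approx0.027$. This is the origin of the restriction $\tau\le200$, and for this mass we have not proved an infinite-time bound at fields below the threshold (\ref{threshold}). Equation~(\ref{Ec}) is only an upper bound. We have not optimized $C_0(\omega)$ or shown that the exponent $3/2$ is the best one, and the result neither confirms nor excludes the relation $E_c\propto\omega$ reported at high frequency~\cite{Li,Zeng}. All our results concern homogeneous fields in the probe limit. It would be interesting to learn whether a bound like Eq.~(\ref{main1}) survives spatial modulation or the heating of the black hole.

\begin{thebibliography}{99}
\bibitem{Phillips} D.~Dalidovich and P.~Phillips, Phys. Rev. Lett. \textbf{93}, 027004 (2004).
\bibitem{Green} A.~G.~Green and S.~L.~Sondhi, Phys. Rev. Lett. \textbf{95}, 267001 (2005).
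\bibitem{AdS} J.~M.~Maldacena, Adv. Theor. Math. Phys. \textbf{2}, 231 (1998); S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov, Phys. Lett. B \textbf{428}, 105 (1998); E.~Witten, Adv. Theor. Math. Phys. \textbf{2}, 253 (1998).
\bibitem{Herzog} C.~P.~Herzog, P.~Kovtun, S.~Sachdev and D.~T.~Son, Phys. Rev. D \textbf{75}, 085020 (2007).
\bibitem{Karch} A.~Karch and S.~L.~Sondhi, JHEP \textbf{01}, 149 (2011).
\bibitem{Sonner} J.~Sonner and A.~G.~Green, Phys. Rev. Lett. \textbf{109}, 091601 (2012).
\bibitem{Horowitz} G.~T.~Horowitz, N.~Iqbal and J.~E.~Santos, Phys. Rev. D \textbf{88}, 126002 (2013).
\bibitem{Gubser} S.~S.~Gubser, Phys. Rev. D \textbf{78}, 065034 (2008).
\bibitem{HHH} S.~A.~Hartnoll, C.~P.~Herzog and G.~T.~Horowitz, Phys. Rev. Lett. \textbf{101}, 031601 (2008), arXiv:0803.3295.
\bibitem{Li} W.-J.~Li, Y.~Tian and H.~Zhang, JHEP \textbf{07}, 030 (2013), arXiv:1305.1600.
\bibitem{Zeng} H.~B.~Zeng, Y.~Tian, Z.~Y.~Fan and C.-M.~Chen, Phys. Rev. D \textbf{93}, 121901 (2016), arXiv:1604.08422.
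\bibitem{ZengDC} H.~B.~Zeng, Y.~Tian, Z.~Y.~Fan and C.-M.~Chen, arXiv:1611.06798.
\bibitem{Ishii} T.~Ishii and K.~Murata, arXiv:1804.06785.
\bibitem{ZengZhang} H.~B.~Zeng and H.-Q.~Zhang, arXiv:1807.11881.
\bibitem{Natsuume} M.~Natsuume and T.~Okamura, arXiv:1307.6875.
\bibitem{Almog} Y.~Almog and B.~Helffer, Commun. Math. Phys. \textbf{330}, 1021 (2014).
\bibitem{Morawetz} C.~S.~Morawetz, Proc. R. Soc. Lond. A \textbf{306}, 291 (1968).
\bibitem{DR} M.~Dafermos and I.~Rodnianski, Commun. Pure Appl. Math. \textbf{62}, 859 (2009).
\bibitem{Warnick} C.~M.~Warnick, Commun. Math. Phys. \textbf{333}, 959 (2015).
\end{thebibliography}

\end{document}
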